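\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tO}{\widetilde O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tin}{\Theta^{\rm in}}
\newcommand{\Tout}{\Theta^{\rm out}}

\begin{document}

\title{Boundary-induced phase coexistence at vanishing torque}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that a rotor chain driven at its ends at zero temperature splits, above a critical torque, into two synchronized domains separated by a hot interface. We prove that such a coexistence needs no threshold in the thermodynamic limit. For any boundary friction, a chain of $N$ rotors has two-domain periodic attractors down to torques $\exp(-c\sqrt{N/\ln N})$, and their number is at least $\exp(c\sqrt{N/\ln N})$. Their peak kinetic temperature stays bounded away from zero as the torque vanishes. At fixed torque the interface can be as thin as $\ln N$, with a momentum flux below any prescribed power of $1/N$. The interface is a train of fast slipping bonds, locked to each other like gears.
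\end{abstract}

\maketitle

Without noise, a system driven through its boundaries may have several stationary states. Its phase diagram is then a list of attractors, each with its range of existence. This list is hard to establish for a Hamiltonian lattice that dissipates only at its ends, because the damping rates vanish with increasing size and very weak resonances can overcome them. Most of what is known comes from simulations. A prominent example is the transition found by Iubini, Lepri, Livi and Politi~\cite{ILLP} in a chain of $N$ rotors whose ends are pulled, with friction $\gamma$, towards the frequencies $\pm F$. Up to $F_c=1/\gamma$ there is a fully synchronized state. Beyond $F_c$ they observed two counter-rotating domains and a chaotic interface with finite kinetic temperature. The time-averaged width of the interface grows as $N^{1/2}$, and the momentum flux decays as $N^{-1/5}$.

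In this Letter we prove that attractors with two domains and a hot interface exist for \emph{every} $F>0$ and $\gamma>0$, once the chain is long enough. Thus $F_c$ marks the end of the synchronized state but not the onset of phase coexistence, and the range of multistability fills the whole interval $0<F<F_c$ as $N\to\infty$. The difficulty at small $F$ is that a slowly slipping bond radiates phonons. We avoid this loss by writing the frequency difference $2F$ as a sum of large slip rates of both signs, all above the phonon band. Neighbouring slips lock through the evanescent tails of a common harmonic. The locking is of first order in the overlap of the tails, whereas the radiated power is at most of second order.

The temperature bump produced by a torque was first reported in Ref.~\cite{ILOS}, and was later described by macroscopic equations that assume local equilibrium~\cite{ILLP16,IOS}. Ke and Zheng~\cite{KZ} analyzed the synchronized state and classified the others numerically. They regarded $F>F_c$ as necessary for a peaked temperature profile, although for $\gamma<1$ they saw the driven rotor break away earlier. This resembles the hysteresis of the underdamped pendulum~\cite{LHM}, which is the case $N=2$. Rigorous work on damped chains has addressed the slow loss of energy without driving~\cite{CEW,DLS}. We know of no earlier proof of a two-domain attractor in long chains, for any torque. Our building block is a relative of the rotobreather~\cite{MA,TP}, and the reduction to relative phases is in the spirit of multibreather theory~\cite{AMS}. Rational locking of frequency clusters is also known in the inertial Kuramoto model~\cite{STK}, where every oscillator is damped.

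\medskip
{\bf Hamiltonian XY model}. Let $q_1,\dots,q_N$ be the angles and $p=\dot q$. Bond $n$ has twist $r_n=(Dq)_n=q_n-q_{n+1}$ and carries the torque $f_n=\sin r_n$. At zero temperature the model of Ref.~\cite{ILLP} is
\begin{equation}
\ddot q+\Gamma\dot q+D^\top\sin Dq=\gamma F\,(e_1-e_N),\qquad \Gamma=\gamma\,(e_1e_1^\top+e_Ne_N^\top),
\label{model}
\end{equation}
where $e_n$ are the coordinate vectors. With brackets denoting time averages, the observables are the frequencies $\omega_n=\langle p_n\rangle$, the kinetic temperatures $T_n=\langle(p_n-\omega_n)^2\rangle$, their maximum $\hat T$, and the momentum flux $j^p=\langle f_n\rangle$. Bond $n$ \emph{slips} if $\omega_n\ne\omega_{n+1}$. A \emph{periodic attractor} is a periodic orbit in the variables $(r \bmod 2\pi,\,p)$ that attracts a neighbourhood of itself exponentially fast. The synchronized state $r_n=\arcsin\gamma F$, $p=0$, has $\hat T=0$ and $j^p=\gamma F$.

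\medskip\noindent
{\it Theorem.} Fix $\gamma>0$ and $F_{\max}>0$. There are constants $c,C>0$ with the following property. Let the integers $N\ge2$, $m$ and the real numbers $F$, $L$ satisfy
\begin{equation}
0<F\le F_{\max},\qquad m\ge C\ln(2+1/F),\qquad Cm\ln N\le L\le N/(4m).
\label{range}
\end{equation}
Then Eq.~(\ref{model}) has at least $2^{m-2}$ periodic attractors, on each of which:

(i) outside a central region of at most $mL$ sites there are two synchronized domains, with $\omega_n=\pm(F-j^p/\gamma)\neq0$ and $T_n\le e^{-L}$;

(ii) $0<j^p\le e^{-L}$;

(iii) $c\le\hat T\le C$.

\medskip
At fixed $F$ one can fix $m$ and take $L=A\ln N$, with any large $A$. The interface then has logarithmic width, and $j^p\le N^{-A}$. Alternatively one can take $m$ to be a small multiple of $\sqrt{N/\ln N}$. For some $c'>0$ and all large $N$ this gives
\begin{equation}
\text{at least } e^{c'\sqrt{N/\ln N}}\text{ such attractors for every } F\in\big[e^{-c'\sqrt{N/\ln N}},\,F_{\max}\big].
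\label{cor}
\end{equation}

\medskip
{\bf Gear trains}. We call a sequence $\zeta_1,\dots,\zeta_m$ a \emph{gear train} if its positive terms precede its negative ones and
\[
\zeta_1=1,\qquad 1\le|\zeta_i|\le3,\qquad |\zeta_{i+1}/\zeta_i|\in\{1,2,\tfrac12,\tfrac32,\tfrac23\},\qquad \sum_i\zeta_i>0 .
\]
Given a scale $K$, the slip rates are $\Omega_i=K\zeta_i$. They are integer multiples of $\Omega_0=6^{-m}K$, so their sum is at least $\Omega_0$. Sums over $i$ always run from $1$ to $m$. Let $\nu_a$ be the least common multiple of $|\Omega_a|$ and $|\Omega_{a+1}|$; it is at most the third harmonic of either. In the harmonic chain a wave of frequency $\nu>2$ is multiplied at each site by $-\rho(\nu)$, where $\rho+1/\rho=\nu^2-2$ and $0<\rho<1$.

We place the slips at bonds $b_1<\dots<b_m$. They cut the chain into \emph{plateaus} $a=0,\dots,m$, containing $\ell_a$ rotors each.

\medskip\noindent
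{\it Proposition.} There is an absolute constant $K_*$ such that, for all $\gamma>0$ and $K^*>K_*$, the following holds with some $C_1=C_1(\gamma,K^*)$. Take a gear train and $K\in[K_*,K^*]$, and suppose that
\begin{equation}
L\ge C_1m\ln N,\qquad \ell_0,\ell_m\ge L,\qquad \Big|\ell_a-\frac{L}{|\ln\rho(\nu_a)|}\Big|\le2\quad(0<a<m).
\label{spacing}
\end{equation}
Then there is $j\in(0,e^{-L}]$, continuous in $K$, such that for $F=\frac12\sum_i\Omega_i+j/\gamma$ Eq.~(\ref{model}) has a periodic attractor with $j^p=j$ and $\omega_1=-\omega_N=\frac12\sum_i\Omega_i$. Bond $b_i$ slips at rate $\Omega_i$ and no other bond slips. Moreover $\frac14\le K^2\hat T\le1$, and $T_n\le e^{-L}$ at distance at least $L/4$ from all slips.

\medskip
We first deduce the Theorem. Put $w_0=1$, and let $w_{k+1}=3w_k/2$ if $w_k<2$ and $w_{k+1}=w_k/2$ otherwise. Then $1\le w_k<3$, and $2^kw_k$ is an odd integer. Given $d\ge0$, we can therefore choose $n_d,\dots,n_1\in\{0,1\}$ one after the other, each choice removing a factor 2 from the denominator, so that
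\[
n_0=2^{-d}-\sum_{k=1}^dn_kw_k
\]
is an integer. Clearly $|n_0|\le3d+1$. List $w_0,\dots,w_d$, writing $w_k$ exactly $1+\max(n_k,0)$ times. Continue with $-w_d,\dots,-w_0$, writing $-w_k$ exactly $1+\max(-n_k,0)$ times. The result is a gear train with sum $2^{-d}$ and length at most $6d+3$. It can be lengthened by adding $1$ at the front and $-1$ at the back.

Take the least $d\ge0$ with $K_0=2^{d+1}F\ge2K_*$, so that $K_0\le K^*:=\max(4K_*,2F_{\max})$. By (\ref{range}) there is a train of length $m$ or $m-1$ with $K_0\sum_i\zeta_i=2F$. Choose each inner $\ell_a$ to be the integer part of $L/|\ln\rho(\nu_a)|$ at $K=K_0$, or that integer plus one, and centre the train in the chain. This gives at least $2^{m-2}$ different sets of slipping bonds, all with inner $\ell_a\le L/4$. Conditions (\ref{spacing}) hold for $K_0(1-1/N)\le K\le K_0$. The torque supplied by the Proposition exceeds $F$ at the upper end of this interval. At the lower end it is at most $F-F/N+e^{-L}/\gamma<F$, because $F\ge6^{-m}$. By continuity it equals $F$ in between, and the Theorem follows.

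The rest of the Letter proves the Proposition. The small parameters are
\[
\theta=C_0/K^2,\qquad \epsilon=e^{-L},\qquad \delta=\epsilon^{0.9}.
\]
We choose first the absolute constant $C_0$, then $K_*$, and finally $C_1$, each sufficiently large. Constants in $O(\cdot)$ are absolute. The constants $c$, $C$ and those in $\asymp$ may depend on $\gamma$ and $K^*$. We write $\tO(x)$ for a quantity bounded by $N^{Cm}x$. By (\ref{spacing}), any fixed positive power of $\epsilon$ beats such a factor. Since $\ln\theta/\ln\rho(\nu_a)\to1$ as $K\to\infty$, we have
\begin{equation}
\theta^{\ell}\le\delta,\qquad \ell=\min_a\ell_a .
\label{overlap}
\end{equation}
Vectors carry the Euclidean norm. Periodic functions of $t$ have period $2\pi/\Omega_0$, and their $H^2$ norm controls their $C^1$ norm up to a factor $\tO(1)$.

\medskip
{\bf A single slipping bond}. On the infinite undamped chain $\ddot r=\Delta\sin r$, where $\Delta$ is the lattice Laplacian. For $K\le|\Omega|\le3K$ we seek a solution
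\[
r_n=R_n(\phi)=\delta_{n,0}\,\phi+\kappa_n(\phi),\qquad \phi=\Omega t+\varphi,
\]
with $\kappa_n$ odd and $2\pi$-periodic. With $\eta=\Omega^{-2}$ and $g=\sin R$, the equation is
\begin{equation}
\kappa=\eta\,\partial_\phi^{-2}\Delta g .
\label{fix}
\end{equation}
We use the algebra norm $\|\kappa_n\|=\sum_he^{|h|}|\hat\kappa_{n,h}|$ on Fourier coefficients, which controls the strip $|\im\phi|\le1$. On the ball $\sup_n\theta^{-|n|}\|\kappa_n\|\le1$, the right side of (\ref{fix}) and its Lipschitz constant are $O(|\eta|/\theta)$. For large $C_0$ there is thus a unique fixed point. It is even in $n$, and
\begin{equation}
\|g_n\|=O(\theta^{|n|}),\qquad \|\cos R_n-1\|=O(\theta^{2|n|}).
\label{decay}
\end{equation}
The oscillating part of the angles is $\chi_n=\eta\,\partial_\phi^{-2}(g_{n-1}-g_n)$, so that $D\chi=\kappa$.

Locking requires the first three harmonics to be present in the tails. The same contraction without spatial weight shows that $\kappa$ is analytic in $\eta$ on a fixed disc. By induction its coefficient of $\eta^k$ is a trigonometric polynomial of degree at most $k$. Iterating (\ref{fix}), and keeping the leading order of each harmonic, we get
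\begin{align*}
\kappa_0&=2\eta\sin\phi+\tfrac12\eta^2\sin2\phi+\dots, &
g_0&=\sin\phi+\eta\sin2\phi+\tfrac34\eta^2\sin3\phi+\dots,\\
\kappa_1&=-\eta\sin\phi-\tfrac14\eta^2\sin2\phi-\tfrac1{12}\eta^3\sin3\phi+\dots, &
g_1&=-\eta\sin\phi-\tfrac14\eta^2\sin2\phi-\tfrac18\eta^3\sin3\phi+\dots
\end{align*}
Write $g_n=\sum_{h\ge1}g_{n,h}\sin h\phi$ and $\rho_h=\rho(h|\Omega|)$. For $n\ge2$, Eq.~(\ref{fix}) gives
\[
(\Delta+h^2\Omega^2)g_{n,h}=h^2\Omega^2(g-\kappa)_{n,h},\qquad \|g_n-\kappa_n\|=O(\theta^{3n}).
\]
The Dirichlet Green function of this half-line problem is $O(\rho_h^{|n-n'|}/h^2\Omega^2)$. Hence
\[
g_{n,h}=(-\rho_h)^{n-1}g_{1,h}+O\Big(\sum_{n'\ge2}\rho_h^{|n-n'|}\,|(g-\kappa)_{n',h}|\Big).
\]
For $h_0\le6$ we have $\theta=O(\rho_{h_0})$. The remainders, summed over $h\ge h_0$ with weight $e^h$, are then $O(\theta^5\rho_{h_0}^{n-1})$. Therefore, for $n\ne0$,
\begin{equation}
g_{n,h}=(-\rho_h)^{|n|-1}g_{1,h}\,[1+O(\theta^2)]\neq0\quad(h\le3),\qquad
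\sum_{h\ge h_0}e^h|g_{n,h}|=O(\rho_{h_0}^{|n|-1})\quad(h_0\le6).
\label{tails}
\end{equation}
We denote by $R^i,g^i,\chi^i$ this solution centred at $b_i$, with rate $\Omega_i$ and phase $\varphi_i$. Complex phases with $|\im\varphi_i|\le1$ are allowed.

\medskip
{\bf Linearized dynamics}. Let $U^i=\cos R^i-1$, regarded as a diagonal matrix on bonds. Let $U(t)$ be any periodic diagonal matrix with $U=\sum_iU^i+\tO(\delta)$ uniformly in time. If $U=\cos r-1$, perturbations $e^{\lambda t}X(t)$ with periodic $X$ obey $\cL(\lambda)X=0$, where
\[
\cL(\lambda)=\cB(\partial_t+\lambda)+D^\top UD,\qquad \cB(z)=z^2+z\Gamma+D^\top D .
\]
It suffices to take $|\im\lambda|\le\Omega_0/2$. On the Fourier component $X_k$ the first term acts as $\cB(\lambda_k)$, with $\lambda_k=\lambda+ik\Omega_0$.

Call $k$ \emph{low} if $|k|\Omega_0\le K/4$, and \emph{high} otherwise. For high $k$ we have $|\im\lambda_k|\ge K/6$. A Neumann series in $D^\top D$ then gives $(\cB^{-1})_{nn'}=O(\theta^{|n-n'|}/|\im\lambda_k|^2)$. Let $G=D\cB^{-1}D^\top$ on high components and $G=0$ on low ones. Then $\|G\|=O(\theta)$ and $G_{nn'}=O(\theta^{|n-n'|})$. The high components can be eliminated:
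\begin{equation}
X^{\rm high}=-\cB^{-1}\big(D^\top\cT DX^{\rm low}\big)^{\rm high},\qquad \cT=(1+UG)^{-1}U .
\label{high}
\end{equation}
What remains is $\cB+D^\top\cT D$ compressed to the low components.

Put $\cT^i=(1+U^iG)^{-1}U^i=U^i(1+GU^i)^{-1}$. By (\ref{overlap}) and (\ref{decay}), $\|U^{i'}GU^i\|=O(\delta)$ for $i'\ne i$. Hence $(1+UG)\sum_i\cT^i=U+\tO(\delta)$, that is,
\begin{equation}
\cT=\sum_i\cT^i+\tO(\delta).
\label{sumT}
\end{equation}
Now $\cT^i$ shifts frequencies by multiples of $\Omega_i$, so it cannot connect two different low components. We may also compute it on the infinite chain. This changes only those terms of the Neumann series that reach an end, and costs $\tO(\delta)$. On the low component with $\lambda_k=z$, the operator $1+\cT^i$ then becomes
\[
S^i(z)=1+\hat U_0+\sum_{l\ge1}(-1)^l\!\!\sum_{h_1,\dots,h_l\ne0}\!\!\hat U_{-h_1}G_\infty(z+ih_1\Omega_i)\hat U_{h_1-h_2}\cdots G_\infty(z+ih_l\Omega_i)\hat U_{h_l}.
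\]
Here $G_\infty(z)=-\Delta(z^2-\Delta)^{-1}$, and $\hat U_h=\hat U_{-h}$ are the real Fourier coefficients of $\cos R-1$. The phase $\varphi_i$ has cancelled, and the series converges for $|\im z|\le K/2$.

Reversing the order of the $h$'s shows that $S^i$ is symmetric. Reversing their signs shows that it is even in $z$. It is real for imaginary $z$. Label bonds from the slip. The function $\partial_\phi R$ solves the linearized equation, has mean $e_0$, and carries the mean torque $\langle\partial_\phi g\rangle=0$. Thus
\begin{equation}
S^i(0)e_0=0 .
\label{zero}
\end{equation}
Write $S^i(z)=S^i(0)+z^2M^i(z)$. From (\ref{decay}), and the maximum principle on $|z|\le K/2$,
\begin{equation}
(S^i-1)_{nn'}=O\big(\delta_{n,n'}\theta^{2|n|}+\theta^{1+2|n|+2|n'|}\big),\qquad M^i_{nn'}=O\big(\theta^{2+2|n|+2|n'|}\big).
\label{Sbounds}
\end{equation}
On the same disc, using $\cos R_0=\cos\phi+O(\theta)$ in the term $l=1$,
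\[
S^i_{00}(z)=\text{const}-\tfrac12\big[(z+i\Omega_i)^{-2}+(z-i\Omega_i)^{-2}\big]+O(\theta^2).
\]
The remainder is even and analytic, so it contributes $O(\theta^3)$ to $M^i_{00}$. Hence
\begin{equation}
M^i_{00}(z)=-3\,\Omega_i^{-4}+O(\theta^3)\neq0\qquad(|z|\le3).
\label{M00}
\end{equation}
A slipping bond thus has no static stiffness, but it weakly transmits every phonon.

Finally we truncate $S^i-1$ to the \emph{window} $|n|,|n'|<\ell/2$. This costs $\tO(\delta)$ and preserves all the properties above. The windows are disjoint. Put $S=1+\sum_i(S^i-1)=S(0)+z^2M(z)$. The operator on low components is then
\begin{equation}
\bigoplus_{k\ \rm low}\cA(\lambda_k)+\tO(\delta),\qquad \cA(z)=z^2+z\Gamma+D^\top S(z)D .
\label{low}
\end{equation}
Note that $\|S\|\le2$ and $S(0)\ge P/2$, where $P$ projects on the bonds that do not slip.

\medskip
{\bf Damping of phonons}. The boundary friction reaches the phonons of all the plateaus. Precisely, we claim that
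\begin{equation}
\|\cA(z)^{-1}\|=\tO(1+|z|^{-6})\qquad(\re z\ge0,\ |\im z|\le K/3,\ z\ne0).
\label{res}
\end{equation}
For $|z|\ge3$ this holds because the diagonal matrix $z^2+z\Gamma$ has entries of modulus at least 9, while $\|D^\top SD\|\le8$. Let $|z|\le3$, $x\in\mathbb C^N$ and $u=Dx$. Then
\[
\re(\bar z\,x^*\cA x)=|z|^2\big[\re z\,|x|^2+x^*\Gamma x+\re(z\,u^*Mu)\big]+\re z\;u^*S(0)u .
\]
The function $z\,u^*M(z)u$ is imaginary on the imaginary axis, and its derivative is $O(\theta^2|x|^2)$. It follows that
\begin{equation}
\tfrac12\re z\,|x|^2+\gamma|x_1|^2\le|x|\,|\cA x|/|z| .
\label{energy}
\end{equation}
It is enough to prove the bound $\tO(|z|^{-5})$ for imaginary $z$. Indeed, that bound extends by perturbation to $\re z\le N^{-Cm}|z|^5$, and (\ref{energy}) gives (\ref{res}) for larger $\re z$.

First let $z$ be imaginary with $2\le|z|\le3$. Consider the form
\[
Q=4|x|^2-|Pu|^2=\sum_{\text{non-slipping bonds}}|x_n+x_{n+1}|^2+2\sum_{\text{ends of plateaus}}|x_n|^2 .
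\]
At distance $d$ from an end of a plateau, $|x_n|^2$ is at most $1+d$ times the contribution of that plateau to $Q$. With (\ref{zero}) and (\ref{Sbounds}) this gives $|u^*(S-P)u|=O(\theta^2)Q$. Thus $-\re x^*\cA x\ge Q/2\ge|x|^2/(2N^2)$, which suffices.

Now let $z$ be imaginary with $0<|z|\le2$. We propagate from the left end. Put $\xi=z^2x$ and $\tilde f=Su$, and set $\tilde f=-\gamma zx_1$ to the left of the first rotor. Then
\[
\tilde f_n=\tilde f_{n-1}-\xi_n+(\cA x)_n,\qquad \xi_{n+1}=\xi_n-z^2u_n .
\]
Outside the windows $u_n=\tilde f_n$. The transfer matrix of $(\xi_n,\tilde f_{n-1})$ has determinant 1 and trace $2+z^2\in[-2,2]$, so its powers grow at most linearly.

In a window, label bonds from the slip and put $y_n=u_n$ for $n\ne0$ and $y_0=z^2M_{00}u_0$. Then $\tilde f=y+Ey$, where
\[
E_{nn'}=(S-1)_{nn'}\ \ (n'\ne0),\qquad E_{n0}=M_{n0}/M_{00}=O(\theta^{2|n|})\ \ (n\ne0),\qquad E_{00}=0 .
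\]
We treat $Ey$ as a source. The recursion is then unchanged except at the slip, where $\xi_1=\xi_0-y_0/M_{00}$ amplifies by $O(\theta^{-2})$. Let $Y_-$ and $Y_+$ be the maxima of $|y_n|/(1+|n|)$ over $n\le0$ and $n>0$. Let $E_\mp$ be the sums of $(1+|n|)|(Ey)_n|$ over the same ranges. Let $B$ be $|\cA x|$ plus the norm of $(\xi,\tilde f)$ on entering the window. Variation of constants and (\ref{Sbounds}) give
\begin{align*}
Y_-&\le N^CB+O(E_-), & E_-&=O(\theta^2Y_-+\theta^3Y_+),\\
Y_+&\le N^CB+O(\theta^{-2}E_-+E_+), & E_+&=O(\theta^2Y_-+\theta^2Y_+).
\end{align*}
For small $\theta$ these imply $Y_+\le2N^CB+O(Y_-)$, and then $Y_\pm\le N^{C'}B$. Each window therefore costs a fixed power of $N$, and $|z|^2|x|=\tO(|x_1|+|\cA x|)$. Inserting the bound on $x_1$ from (\ref{energy}) yields $|x|=\tO(|z|^{-5}|\cA x|)$. This proves (\ref{res}).

Two consequences will be used. For $\Theta\in\mathbb C^{m+1}$ let $[\Theta]$ be the time-independent vector equal to $\Theta_a$ on plateau $a$, and let $\cP$ be the space of these vectors.

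(a) If $\re\lambda\ge0$ and $|\lambda|\ge\epsilon^{0.1}$, then $\cL(\lambda)$ is invertible. This follows from (\ref{low}) and (\ref{res}), since $\delta\epsilon^{-0.6}=\epsilon^{0.3}$.

(b) On a disc $|\lambda|\le N^{-Cm}$, the compression of $\cL(\lambda)$ to $\cP^\perp$ has an inverse of norm $\tO(1)$ from $L^2$ to $H^2$. At $\lambda=0$ the low components $k\ne0$ are covered by (\ref{res}). For $k=0$, the matrix $\cA(0)$ vanishes on $\cP$ and is at least $cN^{-2}$ on its complement. The bound extends to the disc by perturbation.

\medskip
{\bf Phase locking}. Let $\omega$ be the staircase that starts at $\frac12\sum_i\Omega_i$ and drops by $\Omega_i$ across bond $b_i$. With $F=\omega_1+j/\gamma$, Eq.~(\ref{model}) reads
\begin{equation}
\ddot q+\Gamma(\dot q-\omega)+D^\top\sin Dq-j(e_1-e_N)=0 .
\label{shifted}
\end{equation}
We look for a solution of the form
\begin{equation}
q=\omega t+[\Theta]+\sum_i\chi^i+y,\qquad \varphi_i=\Theta_{i-1}-\Theta_i,
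\label{ansatz}
\end{equation}
with periodic $y\in\cP^\perp$. The parameters may be complex, with $|j|\le\delta$ and $|\im\varphi_i|\le1$. For $y=0$ we have $r=\sum_iR^i$. Expanding at each bond around the contribution of the nearest slip, and using (\ref{overlap}) and (\ref{decay}), we find
\[
\sin r=\sum_ig^i+\tO(\delta),\qquad \cos r-1=\sum_iU^i+\tO(\delta).
\]
So the left side of (\ref{shifted}) is $\tO(\delta)$, and (b) applies to its linearization. The contraction principle gives $y=\tO(\delta)$ in $H^2$ for which the left side of (\ref{shifted}) belongs to $\cP$. This $y$ is analytic in $(\Theta,j)$ and real for real parameters. The sum of the left side over plateau $a$ equals
\begin{equation}
s_{a+1}-s_a,\qquad s_i=\langle f_{b_i}\rangle,\qquad s_0=s_{m+1}=j .
\label{force}
\end{equation}
It remains to solve $s_i=j$ for all $i$.

We obtain $s_i$ from the heat flux~\cite{ILLP16}. Put $v=\dot q-\omega$, multiply the equation of rotor $n$ by $v_n$, and average. Constant forces drop out, so $\langle v_nf_{n-1}\rangle=\langle v_nf_n\rangle$ in the bulk. Also $\langle\dot r_nf_n\rangle=0$ on every bond. The flux $\langle v_nf_n\rangle$ therefore has a constant value $J_a$ on plateau $a$, and
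\begin{equation}
\Omega_is_i=J_i-J_{i-1},\qquad J_0=-\gamma\langle v_1^2\rangle=\tO(\delta^2),\qquad J_m=\gamma\langle v_N^2\rangle=\tO(\delta^2).
\label{balance}
\end{equation}

For $0<a<m$ we evaluate $J_a$ at the middle site $n$ of the plateau. There $v_n=\dot\chi^a_n+\dot\chi^{a+1}_n+\tO(\delta)$ and $f_n=g^a_n+g^{a+1}_n+\tO(\delta)$, and the four explicit terms are $\tO(\delta^{1/2})$. Products belonging to the same slip average to zero by parity. In the mixed products only multiples of $\nu_a$ survive. Hence
\begin{equation}
J_a=W_a(\psi_a)+\tO(\delta^{3/2}),\qquad \psi_a=\nu_a(\tau_a-\tau_{a+1}),\qquad \tau_i=\frac{\Theta_{i-1}-\Theta_i}{\Omega_i},
\label{flux}
\end{equation}
where $W_a$ is a sine series. Let $\alpha_n\sin\nu_a(t+\tau_a)$ and $\beta_n\sin\nu_a(t+\tau_{a+1})$ be the components of $g^a_n$ and $g^{a+1}_n$ at frequency $\nu_a$. Using $\ddot\chi_n=g_{n-1}-g_n$ and (\ref{tails}), we get
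\[
|W_a(\psi_a)-\epsilon_a\sin\psi_a|\le C\rho(2\nu_a)^{\ell_a}\le\epsilon^{1+c},\qquad
\epsilon_a=\frac{\alpha_{n-1}\beta_n-\alpha_n\beta_{n-1}}{2\nu_a}.
\]
By (\ref{tails}) the second product in $\epsilon_a$ is $O(\theta^2)$ times the first. Thus $|\epsilon_a|\asymp\rho(\nu_a)^{\ell_a}\asymp\epsilon$, which dominates the error $\delta^{3/2}=\epsilon^{1.35}$.

The equations $s_i=j$ are equivalent to
\begin{equation}
j=\frac{J_m-J_0}{\sum_i\Omega_i},\qquad J_a=J_0+(J_m-J_0)\frac{\sum_{i\le a}\Omega_i}{\sum_i\Omega_i}\quad(0<a<m).
\label{reduced}
\end{equation}
Fix $\Theta_0=\tau_1=0$, so that the $\psi_a$ determine $\Theta$. Choose $\psi_a^*\in\{0,\pi\}$ with $\epsilon_a\cos\psi_a^*>0$. After inverting the sine, (\ref{reduced}) is a fixed-point equation for $(j/\delta,\psi-\psi^*)$. Its right side is analytic and $\tO(\epsilon^c)$ on the polydisc of radius $1/(3m)$. By Cauchy's estimate it is a contraction on the polydisc of half that radius. The fixed point is real and gives an exact periodic orbit, with $j=\tO(\delta^2)$ and
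\begin{equation}
\Lambda_a:=\nu_aW_a'(\psi_a)>0,\qquad \Lambda_a\asymp\epsilon .
\label{stiff}
\end{equation}
In the rescaled time $Kt$ all our contractions depend continuously on $K$, and so does $j$.

Averaging (\ref{shifted}) gives $j^p=j$, and (\ref{balance}) and (\ref{reduced}) give $j\ge0$. If $j=0$, then $v_1\equiv0$. The equations of motion would then make $r_1,r_2,\dots$ constant in turn, which is impossible since $b_1$ slips. Finally, $v=\sum_i\dot\chi^i+\tO(\delta)$. The two rotors next to slip $i$ have $T_n=[1+O(\theta)]/(2\Omega_i^2)$, and all other rotors have $T_n=O(\theta^2/K^2)$. At distance $L/4$ or more from the slips, $T_n=\tO(\delta^2)$. Only stability remains to be proved.

\medskip
{\bf Stability}. Let $\cL$ be the linearization about this orbit. Global rotation and time translation give two independent periodic solutions. We show that the Floquet exponent $0$ has multiplicity exactly two, and that there is no other exponent with $\re\lambda\ge0$. In the variables $(r,p)$ the multiplier $1$ is then simple and all the others lie inside the unit circle. This implies that the orbit is a periodic attractor~\cite{CL}. By (a) we may assume $|\lambda|\le\epsilon^{0.1}$.

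By (b), each $\Theta$ has a unique extension $X\in[\Theta]+\cP^\perp$ with $\cL(\lambda)X\in\cP$. Let $Z(\lambda)\Theta$ be the vector of the sums of $\cL(\lambda)X$ over the plateaus. The matrix $Z$ is analytic, and $\lambda$ is an exponent exactly when $Z(\lambda)$ is singular. From now on $\Theta$ denotes a perturbation, and $\tau_i$ is related to it as in (\ref{flux}). Define real symmetric matrices by
\[
\Theta^*\cK\Theta=\sum_{a=1}^{m-1}\Lambda_a|\tau_a-\tau_{a+1}|^2,\qquad
\Theta^*\cM\Theta=\sum_{a=0}^m\ell_a|\Theta_a|^2-\sum_i\mu_i|\Theta_{i-1}-\Theta_i|^2 .
\]
Here $\mu_i=-M^i_{00}(0)$, which is small and positive by (\ref{M00}). Thus $\cM\ge1$ and $0\le\cK\le C\epsilon$. Split $\Theta=\Tin+\Tout$, where $\Tout$ contains the entries $\Theta_0$ and $\Theta_m$. If $\Tout=0$, then $\sum_i\Omega_i\tau_i=0$. Since $\sum_i\Omega_i\ge\Omega_0$, the differences of the $\tau_i$ then control the $\tau_i$ themselves, and
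\begin{equation}
(\Tin)^*\cK\Tin\ge N^{-Cm}\epsilon\,|\Tin|^2 .
\label{coercive}
\end{equation}

Differentiating (\ref{ansatz}) shows that $Z(0)$ is the Jacobian of (\ref{force}) with respect to the plateau phases, at fixed $j$. By (\ref{balance}), (\ref{flux}) and Cauchy's estimate, $Z(0)=\cK+\tO(\delta^{3/2})$. Next let $Z^\circ(\lambda)$ be defined like $Z(\lambda)$, with $\cA(\lambda)$ in place of $\cL(\lambda)$. By (\ref{low}), $Z-Z^\circ=\tO(\delta)$ on the disc in (b). Since $Z^\circ(0)=0$, Schwarz's lemma gives $Z(\lambda)=Z(0)+Z^\circ(\lambda)+\tO(\delta|\lambda|)$. To expand $Z^\circ$, note that $\cA$ is symmetric and
\[
\cA(\lambda)[\Theta]=\lambda\Gamma[\Tout]+\lambda^2(1+D^\top MD)[\Theta].
\]
For $|\Theta|=1$ we obtain
\begin{equation}
Z(\lambda)\Theta=(\cK+\lambda^2\cM)\Theta+\gamma\lambda\Tout+\tO\big(|\lambda|^2|\Tout|+|\lambda|^3+\delta|\lambda|+\delta^{3/2}\big).
\label{Z}
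\end{equation}

Consider first the disc $|\lambda|\le\epsilon^{0.6}$. By (\ref{coercive}) the inner block of $Z$ has an inverse of norm $\tO(1/\epsilon)$. Eliminating it leaves an analytic $2\times2$ matrix $Z_2(\lambda)=\gamma\lambda+\tO(\epsilon)$. The two symmetries force $Z_2(0)=0$, so Schwarz's lemma gives $Z_2(\lambda)=\lambda[\gamma+\tO(\epsilon^{0.4})]$. Hence $0$ is the only exponent in this disc, its eigenspace has dimension two, and $\cL(\lambda)^{-1}$ has a simple pole there. A secular solution $tX+X'$ with $X\ne0$ would make $\cL(\lambda)(X+\lambda X')$ vanish to second order, which the simple pole excludes.

Now suppose that $Z(\lambda)\Theta=0$, with $|\Theta|=1$, $\re\lambda\ge0$ and $\epsilon^{0.6}\le|\lambda|\le\epsilon^{0.1}$. We reach a contradiction in three steps.

\emph{The mode is a slow vibration of the inner plateaus.} The outer rows of (\ref{Z}) give $\Tout=\tO(|\lambda|+\epsilon/|\lambda|)$, so $|\Tin|\ge1/2$. For $m=1$ this is already a contradiction. The inner rows give
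\[
(\Tin)^*(\cK+\lambda^2\cM)\Tin=\tO(\epsilon^{0.1}|\lambda|^2).
\]
Thus $-\lambda^2$ equals a Rayleigh quotient of $\cK$ and $\cM$, up to a relative error $\tO(\epsilon^{0.1})$. After complex conjugation if necessary, $\sigma=\im\lambda$ is positive, and
\begin{equation}
N^{-Cm}\epsilon\le\sigma^2\le C\epsilon,\qquad \re\lambda=\tO(\epsilon^{0.6}),\qquad \Tout=\tO(\epsilon^{1/2}).
\label{sigma}
\end{equation}

\emph{The mode barely moves the ends.} The expansion (\ref{Z}) is too crude to fix the sign of $\re\lambda$, so we use an exact identity of Krein-signature type. Let $X$ be the extension of $\Theta$ at the point $i\sigma$. Apart from the friction term, $\cL(i\sigma)$ is Hermitian. Therefore
\[
\im\Theta^*Z(i\sigma)\Theta=\im\langle X^*\cL(i\sigma)X\rangle=\sum_k(\sigma+k\Omega_0)\,X_k^*\Gamma X_k .
\]
By (\ref{low}), (b) and (\ref{sigma}), $X_0=[\Theta]+\tO(\delta)$, and the other low components are $\tO(\delta)$. By (\ref{high}), (\ref{sumT}) and the spatial decay of $\cB^{-1}$ and $U^i$, the high part of $X$ at sites $1$ and $N$ is $\tO(\delta)$ in $H^2$. Hence
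\begin{equation}
\im\Theta^*Z(i\sigma)\Theta\ge\tfrac12\gamma\sigma|\Tout|^2-\tO(\delta^2).
\label{passive}
\end{equation}
For $z$ on the horizontal segment from $i\sigma$ to $\lambda$, Eq.~(\ref{Z}) and Cauchy's estimate on circles of radius $\sigma$ give
\[
\im\Theta^*Z'(z)\Theta=2\sigma\,\Theta^*\cM\Theta+\tO(\epsilon^{0.85})>0 .
\]
Since $\re\lambda\ge0$ and $\Theta^*Z(\lambda)\Theta=0$, the left side of (\ref{passive}) is at most zero. It follows that $\Tout=\tO(\delta\epsilon^{-1/4})=\tO(\epsilon^{0.65})$. Returning to (\ref{Z}), we find that in all $m+1$ rows
\begin{equation}
(\cK-\sigma^2\cM)\Tin=\tO(\epsilon^{1.1}).
\label{hidden}
\end{equation}

\emph{No vibration is hidden from both ends.} This step is a discrete version of the positivity argument of Leighton and Nehari for beam equations~\cite{LN}. Replace $\Theta$ by $\Tin$, and put
\[
I_a=\Lambda_a(\tau_a-\tau_{a+1}),\qquad \Phi_i=\frac{I_i-I_{i-1}}{\Omega_i}+\sigma^2\mu_i\Omega_i\tau_i,
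\]
with $I_0=I_m=\Phi_0=\Phi_{m+1}=0$. Row $a$ of the left side of (\ref{hidden}) is $\Phi_{a+1}-\Phi_a-\sigma^2\ell_a\Theta_a$. We thus have the recursion
\begin{equation}
\begin{aligned}
\Theta_i&=\Theta_{i-1}-\Omega_i\tau_i, &\qquad I_i&=I_{i-1}+\Omega_i\Phi_i-\sigma^2\mu_i\Omega_i^2\tau_i,\\
\tau_{i+1}&=\tau_i-I_i/\Lambda_i, & \Phi_{i+1}&=\Phi_i+\sigma^2\ell_i\Theta_i+\tO(\epsilon^{1.1}),
\end{aligned}
\label{rec}
\end{equation}
with $\Theta_0=\Theta_m=0$ and $\Phi_1,\Phi_m=\tO(\epsilon^{1.1})$. In the variables $(\Theta,\tau,I/\epsilon,\Phi/\epsilon)$, each step in either direction has norm at most $CN$, by (\ref{stiff}) and (\ref{sigma}). The error terms therefore change these variables by $\tO(\epsilon^{0.1})$ in total.

Let $\Omega_l$ be the last positive slip rate. Drop the errors and start from the left with $\tau_1=1$. By induction, for all $i\le l$,
\[
\tau_i\ge1,\qquad \Theta_i<0,\qquad \Phi_i\le0,\qquad I_i\le-\sigma^2\mu_1\Omega_1^2 .
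\]
Start instead from the right with $\tau_m=1$. For $i>l$ we have $\Omega_i<0$, and backward induction gives $\Theta_{i-1}<0$, $I_{i-1}\ge0$, $\tau_{i-1}\ge1$ and $\Phi_{i-1}\ge0$. Computing the pair $(\tau_l,I_l/\epsilon)$ of the actual mode from both sides, we get
\[
\tau_1\,(A,-B)=\tau_m\,(A',B')+\tO(\epsilon^{0.1}).
\]
Here $A,A'\ge1$, $B\ge N^{-Cm}$ and $B'\ge0$, and all four numbers are $\tO(1)$. Since $AB'+A'B\ge B$, this forces $\tau_1=\tO(\epsilon^{0.1})$. Then (\ref{rec}) gives $\Tin=\tO(\epsilon^{0.1})$, contradicting $|\Tin|\ge1/2$. This completes the proof of the Proposition and of the Theorem.

\medskip
{\bf Discussion and conclusions}. At zero temperature, any nonzero torque sustains two synchronized domains and a hot interface in a long enough rotor chain. This holds for every friction, including the value $\gamma=1$ used in Ref.~\cite{ILLP} and the strongly damped case, in which two rotors show no hysteresis at all. By (\ref{cor}), the torque needed to sustain a desynchronized attractor vanishes at least as fast as a stretched exponential of $N$, while the order parameter $\hat T$ does not vanish with it.

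For small $F$ the inner plateaus rotate much faster than the ends. These states therefore lie outside the diffusive description of Refs.~\cite{ILLP16,IOS}, whose frequency profiles are monotonic. The Proposition also covers the train with $m=1$. The continuity argument used for the Theorem then shows that, for each $F\ge K_*$, a single slipping bond is a periodic attractor for all large $N$, at any position at least $C\ln N$ from the ends. The point-like interface was reported in Ref.~\cite{ILLP} as a finite-size effect. For large enough torque it in fact remains an attractor in arbitrarily long chains.

Our attractors are periodic, and the proof says nothing about the chaotic state seen in simulations or about its scaling exponents. We have not evaluated $K_*$, and we do not claim that the exponent in (\ref{cor}) is optimal. We have also not estimated the basins of attraction. They may be very small, which would explain why gear trains have not been reported numerically. Their lifetime at small positive temperature remains open, as does the existence of similar states in the discrete nonlinear Schr\"odinger chain.

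\begin{thebibliography}{99}
\bibitem{ILLP} S. Iubini, S. Lepri, R. Livi and A. Politi, \emph{Boundary-induced instabilities in coupled oscillators}, Phys. Rev. Lett. {\bf 112}, 134101 (2014); arXiv:1401.2846.
\bibitem{ILOS} A. Iacobucci, F. Legoll, S. Olla and G. Stoltz, Phys. Rev. E {\bf 84}, 061108 (2011).
\bibitem{ILLP16} S. Iubini, S. Lepri, R. Livi and A. Politi, \emph{Coupled transport in rotor models}, arXiv:1603.06847.
\bibitem{IOS} A. Iacobucci, S. Olla and G. Stoltz, \emph{Thermo-mechanical transport in rotor chains}, arXiv:2006.10431.
\bibitem{KZ} P. Ke and Z. Zheng, \emph{Dynamics of rotator chain with dissipative boundary}, arXiv:1312.0391.
\bibitem{LHM} M. Levi, F. C. Hoppensteadt and W. L. Miranker, Quart. Appl. Math. {\bf 36}, 167 (1978).
\bibitem{CEW} N. Cuneo, J.-P. Eckmann and C. E. Wayne, \emph{Energy dissipation in Hamiltonian chains of rotators}, arXiv:1702.06464.
\bibitem{DLS} A. Dymov, L. Lokutsievskiy and A. Sarychev, \emph{Strict Lyapunov functions and energy decay in Hamiltonian chains with degenerate damping}, arXiv:2406.19499.
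\bibitem{MA} R. S. MacKay and S. Aubry, Nonlinearity {\bf 7}, 1623 (1994).
\bibitem{TP} S. Takeno and M. Peyrard, Physica D {\bf 92}, 140 (1996).
\bibitem{AMS} T. Ahn, R. S. MacKay and J.-A. Sepulchre, Nonlinear Dynamics {\bf 25}, 157 (2001).
\bibitem{STK} Y. Sch\"ohs, N. Thom\'e and K. Krischer, \emph{Origin of frequency clusters and self-organized triplet locking in the Kuramoto model with inertia}, arXiv:2601.06595.
\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations} (McGraw-Hill, 1955), Chap.~13.
\bibitem{LN} W. Leighton and Z. Nehari, Trans. Amer. Math. Soc. {\bf 89}, 325 (1958).
\end{thebibliography}

\end{document}
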